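\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-plain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\h{\mathbf h}
\def\one{\mathbf 1}
\def\dz{\,dz}
\def\dx{\,dx}
\def\dt{\,dt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[Stochastic Calder\'on \& Zygmund theory]{Global Calder\'on \& Zygmund theory for stochastic $p$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
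We prove $L^q$-estimates up to the boundary for the gradient of solutions to nonlinear parabolic systems driven by noise. The model is the stochastic $p$-Laplacian system
\[
 du-\Div(|Du|^{p-2}Du)\dt=\Div(|F|^{p-2}F)\dt+G\,dW
\]
on a bounded $C^1$ domain in $\R^n$, with $p>\frac{2n}{n+2}$. For zero Cauchy-Dirichlet data and every $q>p$ we show that
\[
 F\in L^q,\quad G\in L^{\frac{2q}{p}}\quad\Longrightarrow\quad Du\in L^q\qquad\text{almost surely,}
\]
with a corresponding bound for every moment. The exponent $\frac{2q}p$ cannot be lowered. This extends Krylov's estimate for the stochastic heat equation to $p\neq2$. The theorem also covers VMO coefficients, asymptotically regular vector fields, and noise that depends on $u$ and $Du$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about $L^q$-bounds for the spatial gradient of solutions to degenerate and singular parabolic systems with a random forcing. Our model is
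\begin{equation}\label{model}
 du-\Div(|Du|^{p-2}Du)\dt=\Div(|F|^{p-2}F)\dt+G\,dW,
\end{equation}
where $W$ is a sequence of independent Brownian motions and $F$ and $G$ are adapted random fields. It\^o's formula controls $|Du|^p$ in the mean by $|F|^p+|G|^2$. A Calder\'on \& Zygmund theory should propagate this balance to higher powers, that is, it should give
\begin{equation}\label{question}
 F\in L^q,\quad G\in L^{\frac{2q}p}\quad\Longrightarrow\quad Du\in L^q\qquad\text{for all } q>p.
\end{equation}

Without noise this is well understood. The elliptic result goes back to Iwaniec \cite{Iw} for equations and to DiBenedetto \& Manfredi \cite{DM} for systems, and Caffarelli \& Peral \cite{CP} recast it as a comparison method. The parabolic system is not invariant under multiplication by constants unless $p=2$. Acerbi \& Mingione \cite{AM} dealt with this by estimating each super-level set of $|Du|$ on cylinders adapted to that level, in the spirit of DiBenedetto's intrinsic geometry \cite{DiB}. B\"ogelein \cite{Bo} carried the estimates to the lateral boundary and to asymptotically regular systems. For recent sharp results on non-divergence data see \cite{ABDM,AMo}.

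With noise, \eqref{question} is known for $p=2$. It is the basic estimate of Krylov's $L^q$-theory \cite{Kr1}. It has been extended to $C^1$ domains by Kim \cite{Kim}, to VMO coefficients by Krylov \cite{Kr2}, and to operators with an $H^\infty$-calculus by van Neerven \& Veraar \& Weis \cite{NVW2}. Bechtel \& Veraar \cite{BV} obtained a small gain of integrability in the linear variational setting and applied it to quasilinear systems with quadratic growth. All of this rests on linear theory.

For $p\ne2$, energy solutions are provided by Krylov \& Rozovskii \cite{KR}. Further regularity has been obtained for noise coefficients that are differentiable in space; see Gess \cite{Ge}, Breit \cite{Br} and Wichmann \cite{Wi}. The work closest to ours is \cite{Br}, where the system is differentiated to prove interior $L^q$-bounds on $Du$ for all $q<\infty$, for Uhlenbeck systems with regular noise and $F=0$. As far as we know, \eqref{question} has remained open for all $p\neq2$, even in the interior and for $q$ close to $p$.

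There are two obstacles. First, the cylinders in the deterministic proof are selected by looking at the solution at later times. They are therefore not adapted, and It\^o's formula cannot be used on them. Second, the usual way around this is to subtract the solution of a stochastic heat equation, as in \cite{DDH}. That forces the scaling of the heat equation on the problem, and asks for $G\in L^q$ if $p>2$ and $G\in L^{q/(p-1)}$ if $p<2$. Both exponents exceed $\frac{2q}p$. We remove both obstacles and prove the following.

\begin{theorem-plain}
Let $p>\frac{2n}{n+2}$, let $\cO\subset\R^n$ be a bounded $C^1$ domain and $\cO_T:=\cO\times(0,T)$. Let $u$ be a weak solution of
\[
 du-\Div\big(\gamma(z)|Du|^{p-2}Du\big)\dt=\Div(|F|^{p-2}F)\dt+G\,dW\quad\text{in }\cO_T
\]
that vanishes on the parabolic boundary. Suppose that $0<\nu\le\gamma\le L$ is progressively measurable and VMO in $x$, in the sense of \eqref{vmo}. If $q>p$, and $F\in L^q(\cO_T)$ and $G\in L^{2q/p}(\cO_T)$ almost surely, then $Du\in L^q(\cO_T)$ almost surely. For every $m>0$,
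\[
 \E\bigg(\int_{\cO_T}|Du|^q\dz\bigg)^m\le c\,\E\bigg(\int_{\cO_T}|F|^q+|G|^{\frac{2q}p}\dz\bigg)^m
\]
with $c$ independent of $T$. The exponent $\frac{2q}p$ is optimal.
\end{theorem-plain}

The result persists for asymptotically regular systems in the sense of \cite{Bo}, and for noise coefficients that depend on $u$ and $Du$. It includes multiplicative noise of linear growth and, if $p>2$, transport noise with bounded measurable coefficients of any size. We do not treat the range $p\le\frac{2n}{n+2}$ or time dependent lateral data.

\section{Statement of the results}

Throughout, $n\ge2$, $N\ge1$, $p>\frac{2n}{n+2}$, and $\cO\subset\R^n$ is a bounded $C^1$ domain. We write $z=(x,t)$ and $X:=\cO\times\R$. We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, and independent $(\mathcal F_t)$-Brownian motions $W^l$, $l\in\mathbb N$. Noise coefficients take values in $\ell^2(\R^N)$, and $G\,dW:=\sum_lG_l\,dW^l$. All coefficients may depend on $\omega\in\Omega$. They are assumed to be progressively measurable, jointly with their other variables, and $\omega$ is suppressed.

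We study $\R^N$-valued solutions of
\begin{equation}\label{problem}
 \left\{\begin{array}{cl}
 du-\Div a(z,u,Du)\dt=\Div(|F|^{p-2}F)\dt+\sigma(z,u,Du)\,dW&\text{in }\cO_T,\\[4pt]
 u=g&\text{on }\partial_{\mathcal P}\cO_T,
 \end{array}\right.
\end{equation}
where $g=g(x)$ is $\mathcal F_0$-measurable. The field $a$ is compared with a reference field $b\colon X\times\R^{Nn}\to\R^{Nn}$, which is continuous in $\xi$ and satisfies
\begin{equation}\label{b}
 |b(z,\xi)|\le L|\xi|^{p-1},\qquad
 \langle b(z,\xi)-b(z,\eta),\xi-\eta\rangle\ge\nu\,\cV(\xi,\eta).
\end{equation}
Here $\cV(\xi,\eta):=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$ and $0<\nu\le L$. On $a$ and $\sigma$ we impose only
\begin{equation}\label{close}
 |a(z,u,\xi)-b(z,\xi)|^{\frac1{p-1}}+|\sigma(z,u,\xi)|^{\frac2p}\le\delta|\xi|+K|u|^\beta+h(z),
\end{equation}
with constants $\delta\in[0,1]$, $K\ge0$ and $0<\beta<\frac{n+2}n$. For some $q>p$ the data satisfy
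\begin{equation}\label{data}
 g\in W^{1,q}(\cO,\R^N),\qquad |F|,\,h\in L^q(\cO_T)\qquad\text{almost surely.}
\end{equation}

\begin{definition}
A weak solution of \eqref{problem} is an adapted process $u$ such that, almost surely,
\[
 u-g\in C^0\big([0,T];L^2(\cO,\R^N)\big)\cap L^p\big(0,T;W_0^{1,p}(\cO,\R^N)\big)
\]
and, for all $t\in[0,T]$ and $\varphi\in C_0^\infty(\cO,\R^N)$,
\begin{align*}
 \int_\cO(u(t)-g)\cdot\varphi\dx&+\int_{\cO_t}\big\langle a(z,u,Du)+|F|^{p-2}F,D\varphi\big\rangle\dz\\
 &=\int_0^t\int_\cO\sigma(z,u,Du)\cdot\varphi\dx\,dW.
\end{align*}
\end{definition}

No moments are assumed. We do not discuss existence under \eqref{close}; the theorems apply to every weak solution.

\begin{remark}
Suppose that $a-b=o(|\xi|^{p-1})$ and $\sigma=o(|\xi|^{p/2})$ as $|\xi|\to\infty$, uniformly in the other variables, and that both are bounded for bounded $\xi$. Then \eqref{close} holds for every $\delta>0$, with $K=0$ and a constant $h$. Linear growth $|\sigma|\le c(1+|u|)$ corresponds to $\beta=\frac2p$, which is admissible exactly because $p>\frac{2n}{n+2}$. If $p>2$, a bound $|\sigma|\le c(1+|u|+|\xi|)$ is compatible with every $\delta>0$.
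\end{remark}

\subsection{Asymptotically $p$-Laplacian systems}
We first take
\begin{equation}\label{plap}
 b(z,\xi)=\gamma(z)|\xi|^{p-2}\xi,\qquad\nu\le\gamma\le L.
\end{equation}
This field satisfies \eqref{b} with $\nu/c(p)$ in place of $\nu$. We assume that for all $\omega$, $t$, $x_o\in\cO$ and $0<r\le\rho$,
\begin{equation}\label{vmo}
 \fint_{B_r(x_o)\cap\cO}\big|\gamma(x,t)-(\gamma(\cdot,t))_{B_r(x_o)\cap\cO}\big|\dx\le\mathbf V(\rho),
\end{equation}
where $\mathbf V$ is non-random and $\mathbf V(\rho)\to0$ as $\rho\downarrow0$. If $\gamma$ is given only on $\cO_T$, we continue it by $\nu$.

\begin{theorem}\label{thm:plap}
Assume \eqref{plap} and \eqref{vmo}, and let $q>p$ and $m>0$. There are $\delta_o>0$ and $c$, depending only on $n,N,p,\nu,L,q,m,\beta,\mathbf V(\cdot)$ and $\cO$, with the following property. If \eqref{close} holds with $\delta\le\delta_o$ and \eqref{data} holds, then every weak solution of \eqref{problem} satisfies $Du\in L^q(\cO_T,\R^{Nn})$ almost surely, and
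\begin{equation}\label{CZ}
 \E\bigg(\int_{\cO_T}|Du|^q\dz\bigg)^m\le c\,\E\bigg(\int_{\cO_T}\big(|F|+|Dg|+h+K|u|^\beta\big)^q\dz\bigg)^m.
\end{equation}
\end{theorem}

The estimate in the introduction is the case $\delta=K=0$, $g=0$, $h=|G|^{2/p}$. Optimality is meant in the following sense.

\begin{proposition}\label{prop:sharp}
Let $q>p$ and $N=1$. There is a non-random $G$, belonging to $L^r(\cO_T)$ for every $r<\frac{2q}p$, such that the solution of \eqref{model} with $F=0$ and zero Cauchy-Dirichlet data satisfies $Du\notin L^q(\cO_T)$ almost surely.
\end{proposition}

\begin{remark}\label{rem:u}
For $m\ge1$, the contribution of $K|u|^\beta$ to \eqref{CZ} can be replaced by
$c\,\E\big(\int_0^T(1+\|u(t)\|_{L^2})^{r}\dt\big)^m$, where $r=r(n,q,\beta)$ and $c$ also depends on $K$. Thus only moments of the $L^2$-norm of $u$ are needed. This is shown at the end of Section \ref{sec:reduction}.
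\end{remark}

\subsection{General non-linear systems}
Without any structure beyond \eqref{b} we obtain an estimate of Meyers type.

\begin{theorem}\label{thm:meyers}
There is $\epsilon=\epsilon(n,N,p,\nu,L,\cO)>0$ such that the conclusions of Theorem \ref{thm:plap} hold for every $q\in(p,p+\epsilon)$ and every $b$ satisfying \eqref{b}.
\end{theorem}

\subsection{The general setting}
Both theorems are instances of one principle. If the deterministic homogeneous system has gradients in $L^\chi$, then the stochastic system admits estimates for all $q<\chi$. For $z_o=(x_o,t_o)\in X$ and $\rho,\lambda>0$ let
\[
 Q_{\rho,\lambda}(z_o):=\big(B_\rho(x_o)\cap\cO\big)\times\big(t_o-\lambda^{2-p}\rho^2,\,t_o+\lambda^{2-p}\rho^2\big).
\]
We consider weak solutions $w\in C^0_tL^2_x\cap L^p_tW^{1,p}_x$ of
\begin{equation}\label{hom}
 \partial_tw=\Div b(z,Dw)\ \text{ in }Q_{2\rho,\lambda}(z_o),\qquad w(\cdot,t)=0\ \text{ on }B_{2\rho}(x_o)\cap\partial\cO.
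\end{equation}
The next notion is modelled on \cite[Definition 2.9]{Bo}.

\begin{definition}\label{def:reg}
Let $\chi>p$. A field $b$ satisfying \eqref{b} is $\chi$-regular if there are a non-random $\rho_o>0$ and a non-random function $C_b$ such that the following holds for every $\omega$, $z_o\in X$, $\lambda>0$, $\rho\le\rho_o$ and $\kappa\ge1$. Each solution of \eqref{hom} satisfies
\begin{equation}\label{reg}
 \fint_{Q_{2\rho,\lambda}(z_o)}|Dw|^p\dz\le\kappa\lambda^p\quad\Longrightarrow\quad
 \fint_{Q_{\rho,\lambda}(z_o)}|Dw|^\chi\dz\le C_b(\kappa)\lambda^\chi.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:general}
If $b$ is $\chi$-regular, the conclusions of Theorem \ref{thm:plap} hold for every $q\in(p,\chi)$. The constants depend on $\chi,\rho_o$ and $C_b(\cdot)$ instead of $\mathbf V(\cdot)$.
\end{theorem}

We now describe the proof. The method of \cite{AM,Bo} uses no maximal function and treats each level $\lambda$ of $|Du|$ separately. At that level the system resembles the heat equation with diffusivity $\lambda^{p-2}$. Since the levels do not interact until the final summation, we are free to subtract a different linear process at each of them. The natural choice is
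\[
 dZ_\lambda=\lambda^{p-2}\Delta Z_\lambda\dt+G_\lambda\,dW,
\]
where $G_\lambda$ is the part of $G$ below the intrinsic height $\lambda^{p/2}$. Krylov's estimate bounds $|DZ_\lambda|/\lambda$ by $|G_\lambda|/\lambda^{p/2}$ in every $L^s$ with $s>2$, and this produces the exponent $\frac{2q}p$.

The remaining part $G-G_\lambda$ is handled by It\^o's formula and monotonicity, which need only its $L^2$-norm. Splitting the data in this way is the idea behind Marcinkiewicz interpolation and its nonlinear form \cite{Ta}. All stochastic integration takes place on the whole domain, at non-random levels. The exit cylinders are chosen afterwards, path by path, so they need not be adapted.

\section{Preliminaries}

\subsection{Some notation}
The sets $Q_{\rho,\lambda}(z_o)$ are the balls of $X$ in the metric
\[
 \max\big\{|x-x'|,\ (\lambda^{p-2}|t-t'|)^{1/2}\big\}.
\]
Since $|B_\rho(x_o)\cap\cO|$ is comparable to $\min\{\rho,1\}^n$, Lebesgue measure is doubling for this metric, with a constant independent of $\lambda$. We write $\theta Q$ for the concentric ball with $\theta$ times the radius, and $p':=\frac p{p-1}$. Integrals of the form $\int_{\{\dots\}}$ are taken over subsets of $X$. Processes given for $t\ge0$ are extended by zero to $t<0$.

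\subsection{Auxiliary tools}
For $\xi,\eta\in\R^{Nn}$ and $r\ge0$ we have
\begin{equation}\label{alg}
 |\xi|^p\one_{\{|\xi|>r\}}\le c(p)\,\cV(\xi,\eta)+2^p|\eta|^p\one_{\{|\eta|>r/2\}}.
\end{equation}
Indeed, if $|\xi|\ge2|\eta|$, then $|\xi-\eta|$ and $|\xi|+|\eta|$ are both comparable to $|\xi|$. Otherwise the last term suffices. We shall also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
 \int_\cO|v|^{\frac{r(n+2)}n}\dx\le c\,\big(\|Dv\|_{L^r}+\|v\|_{L^2}\big)^r\,\|v\|_{L^2}^{\frac{2r}n},\qquad r\ge p.
\end{equation}

Next we recall the variational theory; see \cite{KR} or \cite[Theorems 4.2.4 and 4.2.5]{LR}. It applies because $W_0^{1,p}(\cO)\subset L^2(\cO)$. Let $H,\Phi,G$ be progressively measurable and vanish for $t\notin(0,T)$, and suppose that
\begin{equation}\label{def-h}
 \h:=|H|+|\Phi|^{\frac1{p-1}}+|G|^{\frac2p}\quad\text{satisfies}\quad\E\int_X\h^p\dz<\infty.
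\end{equation}
Under \eqref{b}, the problem
\begin{equation}\label{red}
 du=\Div\big(b(z,U)+\Phi\big)\dt+G\,dW,\qquad U:=Du+H,
\end{equation}
with zero Cauchy-Dirichlet data has a unique solution on $\cO\times(0,\infty)$. It\^o's formula holds for $\|u(t)\|_{L^2}^2$, and likewise for the difference of two such solutions. Since $\langle b(z,\xi),\xi\rangle\ge\nu|\xi|^p$, it gives
$\E\int_X|U|^p\dz\le c\,\E\int_X\h^p\dz<\infty$.

\subsection{The stochastic heat equation}
We need the linear estimate for many diffusivities at once, and for all moments.

\begin{lemma}\label{lem:heat}
Let $s>2$ and $m\ge1$. For $j$ in a countable set, let $\kappa_j,\mu_j>0$, and let $G_j$ be bounded, progressively measurable and zero for $t>T$. Let $Z_j$ solve $dZ_j=\kappa_j\Delta Z_j\dt+G_j\,dW$ on $\cO\times(0,\infty)$ with zero Cauchy-Dirichlet data. Then
\[
 \E\bigg(\sum_j\mu_j\kappa_j^{\frac s2}\int_X|DZ_j|^s\dz\bigg)^m\le c\,\E\bigg(\sum_j\mu_j\int_X|G_j|^s\dz\bigg)^m,
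\]
where $c=c(n,N,s,m,\cO)$. Moreover, $DZ_j\in L^1(X)\cap L^s(X)$ almost surely.
\end{lemma}

\begin{proof}
By linearity and monotone convergence we may assume that $\mu_j=1$ and that there are finitely many $j$. Let $P_t$ be the Dirichlet heat semigroup. The Dirichlet Laplacian has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$ on $L^s(\cO)$, by \cite{DR}. Hence \cite[Theorem 1.1]{NVW2} shows that $Z(t)=\int_0^tP_{t-r}G(r)\,dW_r$ satisfies
\[
 \E\int_X|(-\Delta)^{\frac12}Z|^s\dz\le c\,\E\int_X|G|^s\dz.
\]
On a bounded $C^1$ domain we have $\|Dv\|_{L^s}\le c\|(-\Delta)^{1/2}v\|_{L^s}$ for every $s\in(1,\infty)$; see \cite{JK,Sh}. So the same bound holds for $DZ$.

For non-random $G$ the variable $DZ(x,t)$ is centered Gaussian. We conclude that
\[
 S_\kappa G(x,t):=\bigg(\int_0^t|DP_{\kappa(t-r)}G(r)(x)|^2\,dr\bigg)^{\frac12}
\]
satisfies
\begin{equation}\label{LP}
 \kappa^{\frac s2}\int_X(S_\kappa G)^s\dz\le c\int_X|G|^s\dz
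\end{equation}
when $\kappa=1$. The substitution $t\mapsto\kappa t$ gives \eqref{LP} for all $\kappa>0$.

For random $G_j$ we use the Burkholder-Davis-Gundy inequality in the space $L^s(Y)$, where $Y$ is a $\sigma$-finite measure space \cite[Corollary 3.11]{NVW1}. For adapted integrands $\psi$ it reads
\[
 \E\Big\|\int_0^T\psi\,dW\Big\|_{L^s(Y)}^{ms}\le c(s,m)\,\E\Big\|\Big(\int_0^T|\psi|^2\,dr\Big)^{\frac12}\Big\|_{L^s(Y)}^{ms}.
\]
Let $Y$ be the set of triples $(j,x,t)$, and take
\[
 \psi(r)(j,x,t)=\kappa_j^{1/2}\,\one_{\{r<t-\epsilon\}}\,DP_{\kappa_j(t-r)}G_j(r)(x).
\]
We bound the right-hand side by applying \eqref{LP} for each $\omega$ and $j$. As $\epsilon\downarrow0$, the stochastic integral tends to $\kappa_j^{1/2}DZ_j$ in $L^2(\Omega\times Y)$, and Fatou's lemma gives the estimate.

Finally, $Z_j$ solves the heat equation for $t>T$, so $\|DZ_j(t)\|_{L^2}$ decays exponentially. This yields the last assertion.
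\end{proof}

\subsection{A priori gradient estimates}
We quote two deterministic results.

\begin{lemma}\label{lem:apriori}
Let $w$ solve \eqref{hom} with $\lambda=1$. In each of the following cases there are $\rho_o>0$, $c$ and $d\ge1$ such that, if $\rho\le\rho_o$,
\[
 \fint_{Q_{\rho,1}(z_o)}|Dw|^\chi\dz\le c\bigg(1+\fint_{Q_{2\rho,1}(z_o)}|Dw|^p\dz\bigg)^d.
\]
\begin{itemize}
\item[(i)] The field $b$ satisfies \eqref{plap} and \eqref{vmo}, and $\chi>p$ is arbitrary. The constants depend on $n,N,p,\nu,L,\chi,\mathbf V(\cdot),\cO$.
\item[(ii)] The field $b$ satisfies \eqref{b}, and $\chi=p+\epsilon$. The constants and $\epsilon>0$ depend on $n,N,p,\nu,L,\cO$.
\end{itemize}
\end{lemma}

Part (i) is \cite[Theorem 2.3]{Bo} with vanishing data, in the local form in which it is proved there (Section 4.1 and Proposition 4.1). Part (ii) is the higher integrability theorem of Kinnunen \& Lewis \cite{KL}, extended to the boundary by B\"ogelein \& Parviainen \cite{BP}; see also \cite[Lemma 3.5]{Bo}.

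The substitution
\begin{equation}\label{scale}
 \tilde w(x,t)=\lambda^{-1}w(x,\lambda^{2-p}t),\qquad\tilde b(x,t,\xi)=\lambda^{1-p}b(x,\lambda^{2-p}t,\lambda\xi)
\end{equation}
reduces \eqref{hom} to $\lambda=1$. It preserves \eqref{b}, \eqref{plap} and \eqref{vmo}. Hence $b$ is $\chi$-regular in both cases of Lemma \ref{lem:apriori}. Our exit cylinders may be large, so we need one more observation.

\begin{lemma}\label{lem:radii}
If $b$ is $\chi$-regular, then \eqref{reg} holds for all $\rho>0$, with a larger non-random function $C_b$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $\lambda=1$, and we drop it from the notation. We may assume $\rho_o\le\diam\cO$ and $\rho>\rho_o$. The cylinder $Q_\rho(z_o)$ is covered by at most $c|Q_\rho(z_o)|$ cylinders $Q_{\rho_o/2}(z)$ with $z\in Q_\rho(z_o)$, and $Q_{\rho_o}(z)\subset Q_{2\rho}(z_o)$. By Definition \ref{def:reg} it therefore suffices to show that
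\begin{equation}\label{unit}
 \int_{Q_{\rho_o}(z)}|Dw|^p\dz\le c(\kappa)\qquad\text{for all }z\in Q_\rho(z_o).
\end{equation}
This is immediate if $\rho\le\diam\cO$. Otherwise $w(\cdot,t)\in W^{1,p}_0(\cO,\R^N)$, and there is a time $t_1\in(t_o-4\rho^2,t_o-3\rho^2)$ with $\int_\cO|Dw(x,t_1)|^p\dx\le8\kappa|\cO|$. The energy inequality and Sobolev's inequality give
\[
 \nu\int_{t_1}^{t_o+4\rho^2}\int_\cO|Dw|^p\dx\dt\le\tfrac12\|w(t_1)\|_{L^2}^2\le c(\kappa).
\]
The cylinders in \eqref{unit} lie in $\{t>t_1\}$, so \eqref{unit} follows.
\end{proof}

\section{Proof of the Calder\'on \& Zygmund estimates}

As noted after \eqref{scale}, Theorems \ref{thm:plap} and \ref{thm:meyers} follow from Theorem \ref{thm:general}. From now on $b$ is $\chi$-regular and $p<q<\chi$.

\subsection{Reduction to the model situation}\label{sec:reduction}
For $J\in\mathbb N$ let
\[
 \Psi_J(r):=r^p\min\{r,2^J\}^{q-p}.
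\]
We shall deduce Theorem \ref{thm:general} from the following statement about given data.

\begin{proposition}\label{prop:main}
Let $m\ge1$, and let $u$ solve \eqref{red} under the assumption \eqref{def-h}. Then
\[
 \E\bigg(\int_X\Psi_J(|U|)\dz\bigg)^m\le c\,\E\bigg(\int_X\Psi_J(\h)\dz\bigg)^m,
\]
where $c$ depends only on $n,N,p,\nu,L,q,m,\chi,\rho_o,C_b(\cdot)$ and $\cO$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}, given Proposition \ref{prop:main}]
Let $u$ solve \eqref{problem}, and put
\[
 \mathbf G:=|F|+|Dg|+h+K|u|^\beta.
\]
By \eqref{GN}, $\mathbf G\in L^p(\cO_T)$ almost surely.

\emph{Step 1: an estimate up to stopping times.} Let $m\ge1$. Let $\tau\le T$ be a stopping time for which $\int_{\cO_\tau}|Du|^p+\mathbf G^p\dz$ is a bounded random variable. For $0<t<\tau$ define
\[
 H:=Dg,\qquad\Phi:=a(z,u,Du)-b(z,Du)+|F|^{p-2}F,\qquad G:=\sigma(z,u,Du),
\]
and let these fields vanish at all other times. By \eqref{close},
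\[
 \h\le c(p)\,(\delta|Du|+\mathbf G)\one_{\{0<t<\tau\}},
\]
so \eqref{def-h} holds. Let $\tilde u$ be the corresponding solution of \eqref{red}. On $[0,\tau]$ the processes $\tilde u$ and $u-g$ satisfy the same system with the same stochastic integral. Testing pathwise with their difference and using monotonicity, we see that they coincide there. Thus $U=Du$ on $\cO_\tau$.

We have $\Psi_J(r+r')\le2^q(\Psi_J(r)+\Psi_J(r'))$ and $\Psi_J(\delta r)\le\delta^p\Psi_J(r)$. Proposition \ref{prop:main} therefore gives
\[
 \E\bigg(\int_{\cO_\tau}\Psi_J(|Du|)\dz\bigg)^m\le c\,\delta^{pm}\,\E\bigg(\int_{\cO_\tau}\Psi_J(|Du|)\dz\bigg)^m+c\,\E\bigg(\int_{\cO_\tau}\mathbf G^q\dz\bigg)^m.
\]
The left-hand side is finite by the choice of $\tau$. If $c\,\delta^{pm}\le\frac12$, we can absorb the first term on the right and let $J\to\infty$. This yields
\begin{equation}\label{stopped}
 \E\bigg(\int_{\cO_\tau}|Du|^q\dz\bigg)^m\le c\,\E\bigg(\int_{\cO_\tau}\mathbf G^q\dz\bigg)^m.
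\end{equation}
For an arbitrary stopping time $\tau\le T$, we apply \eqref{stopped} to the minimum of $\tau$ and the first time at which $\int_{\cO_t}|Du|^p+\mathbf G^p\dz$ reaches $k$. Letting $k\to\infty$ shows that \eqref{stopped} holds for all such $\tau$. The choice $\tau=T$ gives \eqref{CZ} for $m\ge1$.

\emph{Step 2: almost sure integrability.} Let $\theta:=\frac{n+2}{n\beta}>1$, and set $q_0:=p$ and $q_{i+1}:=\min\{q,\theta q_i\}$. We take $\delta_o$ so small that \eqref{stopped} also holds with $m=1$ and each of the finitely many exponents $q_i>p$ in place of $q$.

Suppose that $Du\in L^{q_i}(\cO_T)$ almost surely. Then $\mathbf G\in L^{q_{i+1}}(\cO_T)$ almost surely, by \eqref{GN} and \eqref{data}. Let $\tau_k$ be the first time at which $\int_{\cO_t}\mathbf G^{q_{i+1}}\dz$ reaches $k$, or $T$ if there is none. By \eqref{stopped}, $Du\in L^{q_{i+1}}(\cO_{\tau_k})$ almost surely. Moreover, almost surely $\tau_k=T$ for large $k$. By induction, $|Du|$ and $\mathbf G$ belong to $L^q(\cO_T)$ almost surely.

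\emph{Step 3: small moments.} Both integrals in \eqref{stopped} are now continuous increasing processes. The case $m=1$ of \eqref{stopped} and Lenglart's domination inequality \cite[Chapter IV, Proposition 4.7]{RY} give \eqref{CZ} for $0<m<1$.
\end{proof}

To prove Remark \ref{rem:u}, we combine \eqref{GN} with H\"older's and Young's inequalities. Since $\theta>1$, for every $\epsilon>0$ we obtain
\[
 K^q\int_\cO|u|^{\beta q}\dx\le\epsilon\int_\cO|Du|^q\dx+c_\epsilon\big(1+\|u\|_{L^2}\big)^r
\]
with some $r=r(n,q,\beta)$. We insert this into \eqref{stopped}, stopped when $\int_{\cO_t}|Du|^q\dz$ reaches $k$. We then absorb the first term and let $k\to\infty$.

It remains to prove Proposition \ref{prop:main}.

\subsection{Exit cylinders and covering}
In this subsection and the next, $\omega$ is fixed. We prove the following pathwise estimate by the exit time method of \cite{AM,Bo}.

\begin{lemma}\label{lem:level}
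Let $v\in C^0(\R;L^2(\cO,\R^N))\cap L^p(\R;W_0^{1,p}(\cO,\R^N))$ be a weak solution of
\[
 \partial_tv=\Div\big(b(z,U)+\Phi\big)\ \text{ in }X,\qquad U=Dv+H,
\]
where $f:=|H|+|\Phi|^{\frac1{p-1}}\in L^p(X)$. Then, for all $\lambda>0$ and $A\ge1$,
\[
 \int_{\{|U|>A\lambda\}}|U|^p\dz\le c\,A^{p-\chi}\int_{\{|U|>\lambda/4\}}|U|^p\dz+c_A\int_{\{f>\lambda/c_A\}}f^p\dz.
\]
The constants are non-random and independent of $\lambda$, and $c$ is independent of $A$.
\end{lemma}

Put $\vartheta:=\min\{1,p-1\}$ and $M:=A^{(\chi-p)/\vartheta}\ge1$. For $z_o\in X$ consider the continuous function
\[
 \rho\mapsto\fint_{Q_{\rho,\lambda}(z_o)}|U|^p+M^pf^p\dz.
\]
It tends to zero as $\rho\to\infty$, uniformly in $z_o$, because the integrand belongs to $L^1(X)$. For almost every $z_o\in\{|U|>\lambda\}$ it exceeds $\lambda^p$ when $\rho$ is small. At each such point there is a largest radius at which it equals $\lambda^p$, and these radii are uniformly bounded.

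Vitali's lemma provides countably many disjoint exit cylinders $Q_i$ such that the $5Q_i$ cover $\{|U|>\lambda\}$ up to a null set. By construction,
\begin{equation}\label{exit}
 \fint_{10Q_i}|U|^p+M^pf^p\dz\le\lambda^p=\fint_{Q_i}|U|^p+M^pf^p\dz.
\end{equation}
The sets $\{|U|\le\lambda/4\}$ and $\{Mf\le\lambda/4\}$ contribute at most $\frac12\lambda^p$ in total to the two terms of the last mean value. Hence
\begin{equation}\label{measure}
 \lambda^p|Q_i|\le2\int_{Q_i\cap\{|U|>\lambda/4\}}|U|^p\dz+2M^p\int_{Q_i\cap\{Mf>\lambda/4\}}f^p\dz.
\end{equation}

\subsection{Comparison estimates on intrinsic cylinders}
By the theory of monotone operators there is a solution $y$ of
\[
 \partial_ty-\Div b(z,Dv+Dy)=-\Div\big(b(z,U)+\Phi\big)\quad\text{in }10Q_i
\]
with zero Cauchy-Dirichlet data. Then $w:=v+y$ solves \eqref{hom} on $10Q_i$. We test with $y$ and note that $Dy=Dw-U+H$. This gives
\[
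 \int_{10Q_i}\big\langle b(z,Dw)-b(z,U)-\Phi,\ Dw-U+H\big\rangle\dz\le0.
\]
By \eqref{b} it follows that
\begin{equation}\label{test}
 \int_{10Q_i}\cV(Dw,U)\dz\le c\int_{10Q_i}f^p+f^{p-1}\big(|Dw|+|U|\big)+f\big(|Dw|+|U|\big)^{p-1}\dz.
\end{equation}
We first combine \eqref{test} with \eqref{alg} for $r=0$ and Young's inequality. In view of \eqref{exit}, we get
\begin{equation}\label{energy}
 \fint_{10Q_i}|Dw|^p\dz\le c\fint_{10Q_i}|U|^p+f^p\dz\le c\,\lambda^p,
\end{equation}
with $c$ independent of $M$. We then return to \eqref{test} and use H\"older's inequality together with $\fint_{10Q_i}f^p\dz\le M^{-p}\lambda^p$. The result is
\begin{equation}\label{compare}
 \fint_{10Q_i}\cV(Dw,U)\dz\le c\,M^{-\vartheta}\lambda^p=c\,A^{p-\chi}\lambda^p.
\end{equation}

By \eqref{energy} and Lemma \ref{lem:radii} we have $\fint_{5Q_i}|Dw|^\chi\dz\le c\lambda^\chi$. Now \eqref{alg}, \eqref{compare} and the doubling property give
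\begin{align*}
 \int_{5Q_i\cap\{|U|>A\lambda\}}|U|^p\dz
 &\le c\int_{5Q_i}\cV(Dw,U)\dz+c\,(A\lambda)^{p-\chi}\int_{5Q_i}|Dw|^\chi\dz\\
 &\le c\,A^{p-\chi}\lambda^p|Q_i|.
\end{align*}
We insert \eqref{measure} and sum over the disjoint cylinders $Q_i$. This proves Lemma \ref{lem:level}.\hfill$\Box$

\subsection{Intrinsic splitting of the noise}
We return to the setting of Proposition \ref{prop:main} and fix
\[
 s>\max\big\{p,\,p',\,\tfrac{2q}p\big\}.
\]
For $j\in\mathbb Z$ put
\[
 \lambda_j:=2^j,\qquad G_j:=G\,\one_{\{\h\le\lambda_j\}}.
\]
The fields $G_j$ are bounded and progressively measurable. Let $u_j$ solve \eqref{red} with $G_j$ in place of $G$ and with the same $H$ and $\Phi$, and set $U_j:=Du_j+H$. Let $Z_j$ solve
\[
 dZ_j=\lambda_j^{p-2}\Delta Z_j\dt+G_j\,dW
\]
with zero Cauchy-Dirichlet data.

The stochastic integrals cancel in $v_j:=u_j-Z_j$. Since $v_j(0)=0$ and $b(z,0)=0$, almost surely
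\[
 \partial_tv_j=\Div\big(b(z,U_j)+\Phi-\lambda_j^{p-2}DZ_j\big)\ \text{ in }X,\qquad U_j=Dv_j+(H+DZ_j).
\]
By Lemma \ref{lem:heat}, $DZ_j\in L^p(X)\cap L^{p'}(X)$ almost surely. So, outside a single null set, Lemma \ref{lem:level} applies to every $v_j$. With $y_j:=|DZ_j|/\lambda_j$, the corresponding function $f=f_j$ satisfies
\[
 f_j\le c\,\h+c\,\lambda_j\Big(y_j+y_j^{\frac1{p-1}}\Big).
\]
The choice of the diffusivity $\lambda_j^{p-2}$ is what makes $\lambda_j$ factor out here.

If $f_j>\lambda_j/c_A$, then the larger of the two terms on the right exceeds $\lambda_j/(2c_A)$. If this is the second term, then $y_j$ is bounded from below by a constant depending on $A$, and so $y_j^p+y_j^{p'}\le c_Ay_j^s$. After enlarging $c_A$, we obtain from Lemma \ref{lem:level} with $\lambda=\lambda_j$ that
\begin{align}\label{level-j}
 \int_{\{|U_j|>A\lambda_j\}}|U_j|^p\dz
 &\le c\,A^{p-\chi}\int_{\{|U_j|>\lambda_j/4\}}|U_j|^p\dz\\
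 &\quad+c_A\int_{\{\h>\lambda_j/c_A\}}\h^p\dz+c_A\lambda_j^{p-s}\int_X|DZ_j|^s\dz.\notag
\end{align}

We transfer this inequality to $U$. Write $\Theta(r):=\int_{\{|U|>r\}}|U|^p\dz$. Two applications of \eqref{alg} give
\begin{align*}
 \Theta(2A\lambda_j)&\le c\int_X\cV(U,U_j)\dz+2^p\int_{\{|U_j|>A\lambda_j\}}|U_j|^p\dz,\\
 \int_{\{|U_j|>\lambda_j/4\}}|U_j|^p\dz&\le c\int_X\cV(U,U_j)\dz+2^p\,\Theta(\lambda_j/8).
\end{align*}
Together with \eqref{level-j}, this shows that almost surely, for all $j$,
\begin{equation}\label{good}
 \Theta(2A\lambda_j)\le c_1A^{p-\chi}\,\Theta(\lambda_j/8)+c_A\mathcal R_j.
\end{equation}
Here $c_1$ is independent of $A$, and
\[
 \mathcal R_j:=\int_{\{\h>\lambda_j/c_A\}}\h^p\dz+\lambda_j^{p-s}\int_X|DZ_j|^s\dz+\int_X\cV(U,U_j)\dz.
\]

\subsection{Concluding the proof}
Summing a geometric series, we find for $r>0$ that
\begin{equation}\label{geom}
 c^{-1}\Psi_J(r)\le r^p\sum_{j\le J,\ \lambda_j<r}\lambda_j^{q-p}\le c\,\Psi_J(r).
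\end{equation}
Hence $I_J:=\sum_{j\le J}\lambda_j^{q-p}\Theta(\lambda_j)$ is comparable to $\int_X\Psi_J(|U|)\dz$. It is almost surely finite because $U\in L^p(X)$, and it is nondecreasing in $J$.

Let $A$ be a power of $2$. We multiply \eqref{good} by $\lambda_j^{q-p}$, sum over $j\le J$ and shift the indices. This gives
\[
 (2A)^{p-q}I_J\le c_1A^{p-\chi}8^{q-p}I_J+c_A\sum_{j\le J}\lambda_j^{q-p}\mathcal R_j.
\]
Since $q<\chi$, we can fix $A$ so that $c_116^{q-p}A^{q-\chi}\le\frac12$. We absorb the first term on the right and arrive at the pathwise bound
\begin{equation}\label{pathwise}
 \int_X\Psi_J(|U|)\dz\le c\,(\mathrm I+\mathrm{II}+\mathrm{III}).
\end{equation}
Here $\mathrm I$, $\mathrm{II}$ and $\mathrm{III}$ are the contributions of the three terms of $\mathcal R_j$ to $\sum_{j\le J}\lambda_j^{q-p}\mathcal R_j$. Put $B:=\int_X\Psi_J(\h)\dz$. We may assume that $\E B^m<\infty$.

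\emph{Estimate of $\mathrm I$.} By \eqref{geom} with $r=c_A\h$ we have $\mathrm I\le cB$.

\emph{Estimate of $\mathrm{II}$.} We apply Lemma \ref{lem:heat} with $\kappa_j=\lambda_j^{p-2}$ and $\mu_j=\lambda_j^{q-ps/2}$, so that $\mu_j\kappa_j^{s/2}=\lambda_j^{q-s}$. Because $\frac{ps}2>q$, wherever $\h>0$ we have
\[
 \sum_{j\le J}\mu_j|G_j|^s\le\h^{\frac{ps}2}\sum_{j\le J,\ \lambda_j\ge\h}\lambda_j^{q-\frac{ps}2}\le c\,\h^q\,\one_{\{\h\le2^J\}}\le c\,\Psi_J(\h).
\]
Where $\h=0$, all $G_j$ vanish. Therefore $\E\,\mathrm{II}^m\le c\,\E B^m$.

\emph{Estimate of $\mathrm{III}$.} Let $j$ run through a finite subset of $\{j\le J\}$, and define
\[
 \mathcal N(t):=\sum_j\lambda_j^{q-p}\|(u-u_j)(t)\|_{L^2}^2,\qquad
 \mathcal S(t):=\sum_j\lambda_j^{q-p}\int_{\cO_t}\cV(U,U_j)\dz.
\]
Since $|G-G_j|^2\le\h^p\one_{\{\h>\lambda_j\}}$, inequality \eqref{geom} gives
\[
 \sum_j\lambda_j^{q-p}\int_X|G-G_j|^2\dz\le cB.
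\]
We have $D(u-u_j)=U-U_j$, and $\Phi$ cancels in the equation for $u-u_j$. It\^o's formula and \eqref{b} thus yield
\[
 \mathcal N(t)+2\nu\mathcal S(t)\le cB+\mathcal M(t),
\]
where
\[
 \mathcal M(t):=2\sum_j\lambda_j^{q-p}\int_0^t\int_\cO(u-u_j)\cdot(G-G_j)\dx\,dW.
\]
By the Cauchy-Schwarz inequality in $j$ and $x$, the quadratic variation satisfies
\[
 \langle\mathcal M\rangle_t\le cB\,\mathcal N^*(t),\qquad\mathcal N^*(t):=\sup_{r\le t}\mathcal N(r).
\]
Let $\tau_k:=\min\{k,\inf\{t:\mathcal N(t)\ge k\}\}$. The Burkholder-Davis-Gundy inequality and Young's inequality give
\begin{align*}
 \E\big[\mathcal N^*(\tau_k)^m+\mathcal S(\tau_k)^m\big]
 &\le c\,\E B^m+c\,\E\big(B\mathcal N^*(\tau_k)\big)^{\frac m2}\\
 &\le c\,\E B^m+\tfrac12\,\E\,\mathcal N^*(\tau_k)^m.
\end{align*}
The last term is finite and can be absorbed. We let $k\to\infty$ and then exhaust $\{j\le J\}$. This shows that $\E\,\mathrm{III}^m\le c\,\E B^m$.

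Inserting the three estimates into \eqref{pathwise} proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:general}.\hfill$\Box$

\subsection{Optimality of the exponent}
Finally we prove Proposition \ref{prop:sharp}. Let $\lambda_j=2^j$, and define $\rho_j$ and $\tau_j$ by
\[
 \tau_j=\lambda_j^{2-p}\rho_j^2,\qquad\lambda_j^q\rho_j^n\tau_j=1.
\]
Then $\rho_j^{n+2}=\lambda_j^{p-2-q}$ and $\tau_j^{n+2}=\lambda_j^{n(2-p)-2q}$. Both exponents are negative, since $q>p>\frac{2n}{n+2}$. Fix $x_o\in\cO$. For $j\ge j_o$, with $j_o$ large, we have $B_{\rho_j}(x_o)\subset\cO$, and we can choose disjoint intervals $\Lambda_j=(t_j,t_j+\tau_j)\subset(0,T)$. Put $Q_j:=B_{\rho_j}(x_o)\times\Lambda_j$.

Choose non-zero functions $\varphi\in C_0^\infty(B_1)$ and $\eta\in C_0^\infty(0,1)$ with $\int\varphi\dx=0$. Set $\varphi_j(x):=\varphi(\frac{x-x_o}{\rho_j})$ and $\eta_j(t):=\eta(\frac{t-t_j}{\tau_j})$. We use only the Brownian motion $W^1$, with the coefficient
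\[
 G:=\sum_{j\ge j_o}\lambda_j^{\frac p2}\varphi_j(x)\one_{\Lambda_j}(t).
\]
Then $\int|G|^r\dz\le c\sum_j\lambda_j^{pr/2-q}$, which is finite for $r<\frac{2q}p$. In particular $G\in L^2(\cO_T)$, so the solution $u$ exists.

We test the equation with $\varphi_j\eta_j$ and obtain
\[
 \int_{Q_j}-u\,\varphi_j\eta_j'+\eta_j|Du|^{p-2}Du\cdot D\varphi_j\dz
 =\lambda_j^{\frac p2}\int\varphi_j^2\dx\int\eta_j\,dW^1=c_o\lambda_j\rho_j^{n+1}\zeta_j.
\]
Here $c_o>0$ is independent of $j$. The $\zeta_j$ are standard Gaussian variables, and they are independent because the $\Lambda_j$ are disjoint. Let
\[
 Y_j:=\bigg(\int_{Q_j}|Du|^q\dz\bigg)^{\frac1q}.
\]
By the choice of $\rho_j$ and $\tau_j$ we have $\fint_{Q_j}|Du|^q\dz=c\,\lambda_j^qY_j^q$. Since $\varphi_j$ has mean value zero, the inequalities of Poincar\'e and H\"older bound the left-hand side of the tested equation, in absolute value, by $c\,\lambda_j\rho_j^{n+1}(Y_j+Y_j^{p-1})$. Hence
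\[
 |\zeta_j|\le c\,\big(Y_j+Y_j^{p-1}\big).
\]
On the event $\{Du\in L^q(\cO_T)\}$ we have $Y_j\to0$, and therefore $\zeta_j\to0$. The latter has probability zero.\hfill$\Box$

\end{document}
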